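\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\phi}{\varphi}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\G{\mathbb{G}}
\def\D{\mathfrak{D}}
\def\Id{\text{\rm Id}}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\e{\mathbf{e}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bxi{\boldsymbol{\xi}}

\begin{document}

\title[Structural stability and shadowing in Hilbert spaces]{Structural stability and shadowing for diffeomorphisms of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that generalized hyperbolicity, Lipschitz shadowing and absolute structural stability are equivalent for bi-Lipschitz diffeomorphisms of a Hilbert space with uniformly continuous derivative. In particular, Tikhomirov's conjecture that generalized hyperbolicity implies structural stability is true in every Hilbert space. No compactness, expansivity or continuity of the splitting is assumed, and the conjugacy is H\"older continuous together with its inverse. As an application, we show that $l^p$-products of uniformly generalized hyperbolic diffeomorphisms of Hilbert spaces are structurally stable.
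\end{abstract}

\keywords{Structural stability, Shadowing, Generalized hyperbolicity, Lipschitz extension}
\subjclass[2020]{Primary: 37C20, 37C50; Secondary: 37D20, 46T20.}
\maketitle

\section{Introduction}
A diffeomorphism $f$ is \emph{structurally stable} if every diffeomorphism $g$ sufficiently $C^1$-close to it satisfies
\[
h\circ f=g\circ h
\]
for some homeomorphism $h$ close to the identity. Each trajectory of $f$ is an approximate trajectory of $g$. To construct $h$ is therefore to choose a true trajectory of $g$ that shadows it, in a way that is continuous, bijective and compatible with the shift of time.

On closed manifolds the subject is well understood. Robbin~\cite{Robbin} and Robinson~\cite{Robinson} proved that Axiom~A and strong transversality imply structural stability, and Ma\~n\'e~\cite{Mane} proved the converse. Pilyugin and Tikhomirov~\cite{PT} showed that the same diffeomorphisms are characterized by the Lipschitz shadowing property.

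In infinite dimensions, even a linear operator can have the shadowing property without being hyperbolic~\cite{BCDMP}. This led to the notion of a \emph{generalized hyperbolic} operator~\cite{CGP}. Bernardes and Messaoudi~\cite{BM} proved that such operators are structurally stable (see~\cite{BD2} for a nonautonomous version). Tikhomirov~\cite{T1} then defined generalized hyperbolicity for nonlinear diffeomorphisms of Banach spaces. He showed that it implies Lipschitz shadowing, and that on closed manifolds it amounts to Axiom~A with strong transversality. He singled out two open problems: he conjectured that generalized hyperbolicity implies structural stability, and he asked whether Lipschitz shadowing implies generalized hyperbolicity.

The conjecture is proved in~\cite{T1} when the splitting $E^s_x\oplus E^u_x$ is uniformly continuous and the space $E^s_x\oplus Df(x)^{-1}E^u_{f(x)}$ does not depend on $x$. The more recent paper~\cite{T2} constructs semiconjugacies in both directions in the general case, and a conjugacy for infinite products of a Morse--Smale map of the line. It leaves the conjecture open, because without expansivity the two semiconjugacies need not be inverse to each other. The second problem has a negative answer on general Banach spaces, already for linear operators~\cite{MNST, Pituk}. We refer to~\cite{Pituk} also for the linear problem on Hilbert spaces, and to~\cite{DP} for topological stability of linear systems.

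In this paper we solve both problems for Hilbert spaces. For the class of diffeomorphisms considered in~\cite{T1, T2}, we prove that
\[
\begin{array}{c}\text{generalized}\\ \text{hyperbolicity}\end{array}
\iff
\begin{array}{c}\text{Lipschitz}\\ \text{shadowing}\end{array}
\iff
\begin{array}{c}\text{absolute}\\ \text{structural stability.}\end{array}
\]
As in~\cite{Franks}, the word \emph{absolute} means that $\lVert h-\Id\rVert_\infty$ is bounded by a constant multiple of $\lVert g-f\rVert_\infty$. An example shows that this word cannot be omitted. Our conjugacy also exists for Lipschitz perturbations, it is H\"older continuous together with its inverse, and no constant depends on the dimension. We do not settle the conjecture for all Banach spaces. There we obtain a sufficient condition, which covers all Lipschitz splittings and a class of products that includes those of~\cite{T2}.

Our starting point is the method of Backes and Dragi\v cevi\'c~\cite{BD}. They linearize the dynamics along a pseudotrajectory, invert the resulting difference operator on a sequence space with a uniform bound, and find the shadowing trajectory as a fixed point. The map that sends a trajectory to its shadow is then a conjugacy. In our situation the difference operator is only onto, so a right inverse has to be chosen. As Robbin~\cite{Robbin} discovered, a semiconjugacy is injective if its displacement has a small Lipschitz constant as a function of the whole trajectory. The main difficulty is to obtain such a dependence with no compactness and with a derivative that is only uniformly continuous. We overcome it in Lemma~\ref{key}, a substitute for mollification that works in infinite dimensions. Its proof uses Ball's approach to Lipschitz extension through Markov chains~\cite{Ball} and the forward-backward martingale decomposition of~\cite{LZ, NPSS}.

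Section~\ref{Prel} fixes the class of diffeomorphisms and collects two elementary tools. The main results are proved in Section~\ref{MR}, and Section~\ref{App} is devoted to applications.

\section{Preliminaries}\label{Prel}
All spaces are real and nonzero. For a Banach space $X$, we write $\mathcal L(X)$ for the bounded operators on $X$ and $B_r$ for the closed ball of radius $r$ about the origin. The supremum norm of a map or of a sequence is $\lVert\cdot\rVert_\infty$. We also put
\[
[v]=\min\{1,\lVert v\rVert\}\quad\text{for $v\in X$.}
\]

\subsection{Generalized hyperbolicity}
The definitions in this subsection come from~\cite{T1}. Let $\D(X)$ be the set of $C^1$ diffeomorphisms $f\colon X\to X$ for which there are $R\ge1$ and a nondecreasing function $\omega$, with $\omega(s)\to0$ as $s\to0$, such that
\[
\lVert Df(x)\rVert\le R,\quad \lVert Df^{-1}(x)\rVert\le R,\quad
\lVert Df(x)-Df(y)\rVert\le\omega(\lVert x-y\rVert)
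\]
for all $x,y\in X$. Here and below, $Df^j$ is the derivative of the iterate $f^j$. It is bounded and uniformly continuous for each $j\in\Z$. The $C^1$ distance between $f$ and $g$ is $\lVert f-g\rVert_\infty+\lVert Df-Dg\rVert_\infty$.

We call $f\in\D(X)$ \emph{generalized hyperbolic} if there are $C>0$, $\lambda\in(0,1)$ and splittings $X=E^s_x\oplus E^u_x$, $x\in X$, such that:
\begin{enumerate}
\item both projections of each splitting have norm at most $C$;
\item $Df(x)E^s_x\subset E^s_{f(x)}$ and $Df^{-1}(x)E^u_x\subset E^u_{f^{-1}(x)}$;
\item for $n\ge0$, $v\in E^s_x$ and $w\in E^u_x$,
\[
\lVert Df^n(x)v\rVert\le C\lambda^n\lVert v\rVert\quad\text{and}\quad
\lVert Df^{-n}(x)w\rVert\le C\lambda^n\lVert w\rVert.
\]
\end{enumerate}
The inclusions may be strict, and the splitting may depend on $x$ in an arbitrary way.

\subsection{Operators on sequence spaces}
To $f\in\D(X)$ and a sequence $\y=(y_n)_{n\in\Z}$ in $X$ we associate the difference operator
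\[
(L_\y\bv)_n=v_n-Df(y_{n-1})v_{n-1},\quad n\in\Z.
\]
It acts on all sequences in $X$ and is bounded on $l^p(X)=l^p(\Z,X)$ for $1\le p\le\infty$.

Let $T$ be an operator between two $l^2$-sums of Hilbert spaces indexed by $\Z$. We say that $T$ has \emph{width} $N$ if its blocks $T_{mn}$ vanish for $|m-n|>N$. The following fact is standard (see~\cite{DMS}).

\begin{lemma}\label{band}
Let $T$ be invertible and of width $N$. Then
\[
\lVert (T^{-1})_{mn}\rVert\le C\lambda^{|m-n|},
\]
where $C>0$ and $\lambda\in(0,1)$ depend only on $N$ and on upper bounds for $\lVert T\rVert$ and $\lVert T^{-1}\rVert$. Moreover, $v_m=\sum_n(T^{-1})_{mn}(T\bv)_n$ for every bounded sequence $\bv$.
\end{lemma}

\begin{proof}
The operator $B=\Id-\lVert T\rVert^{-2}T^*T$ has norm at most $1-(\lVert T\rVert\,\lVert T^{-1}\rVert)^{-2}$, and $T^{-1}=\lVert T\rVert^{-2}\sum_{k\ge0}B^kT^*$. The $k$th term has width $(2k+1)N$, which gives the estimate. The last assertion follows from the matrix identity $T^{-1}T=\Id$, since all sums converge absolutely.
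\end{proof}

\subsection{Realizable operator fields}
We call a bounded map $G\colon X\to\mathcal L(X)$ \emph{realizable} if for every $\kappa>0$ there are $r>0$ and $\phi\colon X\times B_r\to X$ with $\phi(\cdot,0)=0$ and
\begin{equation}\label{real}
\lVert\phi(x,w)-\phi(x',w')-G(x)(w-w')\rVert\le\kappa\big(\lVert x-x'\rVert+\lVert w-w'\rVert\big)
\end{equation}
for all $x,x'\in X$ and $w,w'\in B_r$. Thus $\phi(x,w)$ replaces $G(x)w$: it is Lipschitz in $x$, at the price of being slightly nonlinear in $w$.

Note that $\lVert\phi(x,w)\rVert\le(\lVert G\rVert_\infty+\kappa)\lVert w\rVert$. If we decrease $r$ sufficiently, the left-hand side of~\eqref{real} never exceeds $\kappa$, and therefore
\begin{equation}\label{real2}
\lVert\phi(x,w)-\phi(x',w')-G(x)(w-w')\rVert\le\kappa\big([x-x']+\lVert w-w'\rVert\big).
\end{equation}

\begin{lemma}\label{algebra}
Bounded Lipschitz maps $X\to\mathcal L(X)$ are realizable. So is $Df^j$, for $f\in\D(X)$ and $j\in\Z$. Sums and pointwise products of realizable maps are realizable.
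\end{lemma}

\begin{proof}
If $G$ is Lipschitz, then $\phi(x,w)=G(x)w$ satisfies~\eqref{real} with $\kappa=r\Lip G$. For $Df^j$, take $\phi(x,w)=f^j(x+w)-f^j(x)$. Both $\partial_x\phi$ and $\partial_w\phi-Df^j(x)$ equal $Df^j(x+w)-Df^j(x)$, which is uniformly small on $X\times B_r$ when $r$ is small. This gives~\eqref{real}.

Finally, let $\phi$ and $\psi$ satisfy~\eqref{real} for $G$ and $H$, with $\kappa\le1$. Then $\phi+\psi$ satisfies it for $G+H$ with constant $2\kappa$. On a smaller ball, $\psi(x,\phi(x,w))$ satisfies it for $HG$ with constant $(2+\lVert G\rVert_\infty+\lVert H\rVert_\infty)\kappa$.
\end{proof}

\section{Main results}\label{MR}

\subsection{Setup}
Let $X$ be a Banach space and $f\in\D(X)$. A sequence $\y=(y_n)_{n\in\Z}$ is a \emph{$d$-pseudotrajectory} if $\lVert y_n-f(y_{n-1})\rVert\le d$ for all $n$, and a \emph{trajectory} if this holds with $d=0$. We say that $f$:
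\begin{itemize}
\item has the \emph{Lipschitz shadowing property} if there are $K,d_0>0$ such that each $d$-pseudotrajectory $\y$ with $d\le d_0$ satisfies $\lVert\y-\x\rVert_\infty\le Kd$ for some trajectory $\x$;
\item is \emph{structurally stable} if, given $\varepsilon>0$, every $g\in\D(X)$ sufficiently $C^1$-close to $f$ satisfies $h\circ f=g\circ h$ for a homeomorphism $h$ of $X$ with $\lVert h-\Id\rVert_\infty<\varepsilon$;
\item is \emph{absolutely structurally stable} if there is $M>0$ such that every $g\in\D(X)$ sufficiently $C^1$-close to $f$ satisfies $h\circ f=g\circ h$ for a homeomorphism $h$ of $X$ with $\lVert h-\Id\rVert_\infty\le M\lVert g-f\rVert_\infty$.
\end{itemize}

A bounded map $P\colon X\to\mathcal L(X)$ will be called an \emph{approximate splitting} for $f$ if there is $N\ge1$ such that
\begin{equation}\label{split}
\lVert Df^N(x)P(x)\rVert\le\tfrac14\quad\text{and}\quad
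\lVert Df^{-N}(x)(\Id-P(x))\rVert\le\tfrac14
\end{equation}
for all $x\in X$. The operators $P(x)$ need not be projections. If $f$ is generalized hyperbolic, then the projections onto $E^s_x$ along $E^u_x$ form an approximate splitting.

Given an approximate splitting, we put
\[
G_j(x)=\begin{cases}
Df^j(x)P(x)&\text{if $0\le j<N$,}\\
-Df^j(x)(\Id-P(x))&\text{if $-N\le j<0$,}
\end{cases}
\]
and $C_1=\sum_j(\lVert G_j\rVert_\infty+1)$. Each sequence $\y$ then defines an operator $\G_\y$ on $l^\infty(X)$, of norm at most $C_1$, by
\[
(\G_\y\e)_n=\sum_{j=-N}^{N-1}G_j(y_{n-j})e_{n-j}.
\]
When $\y$ is a trajectory, the sum defining $L_\y\G_\y\e$ telescopes and we get
\begin{equation}\label{tele}
\begin{split}
(\e-L_\y\G_\y\e)_n&=Df^N(y_{n-N})P(y_{n-N})e_{n-N}\\
&\quad+Df^{-N}(y_{n+N})(\Id-P(y_{n+N}))e_{n+N}.
\end{split}
\end{equation}
So $\G_\y$ is an approximate right inverse of $L_\y$ of finite width.

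\subsection{Lemmata}
Our first lemma is the fixed point argument of~\cite{BD}, with $\G_\y$ in place of an inverse. For generalized hyperbolic maps its conclusion is due to Tikhomirov~\cite{T1}.

\begin{lemma}\label{shadow}
If $f$ has an approximate splitting, then it has the Lipschitz shadowing property.
\end{lemma}

\begin{proof}
Let $\y$ be a $d$-pseudotrajectory. For $|j|\le N$ we have $\lVert f^j(y_m)-y_{m+j}\rVert\le NR^Nd$. If in $L_\y\G_\y$ we replace each product $Df(y_{m+j})G_j(y_m)$ by $Df(f^j(y_m))G_j(y_m)$, we again obtain~\eqref{tele}. Hence
\[
\lVert\Id-L_\y\G_\y\rVert\le\tfrac12+C_1\omega(NR^Nd).
\]
Consider the map
\[
\e\mapsto\big(e_n-z_n+f(z_{n-1})\big)_{n\in\Z},\quad\text{where }\mathbf z=\y+\G_\y\e,
\]
on the ball of radius $4d$ in $l^\infty(X)$. Its value at $0$ has norm at most $d$. Its Lipschitz constant is at most $\lVert\Id-L_\y\G_\y\rVert+C_1\omega(4C_1d)$, which is at most $3/4$ for small $d$. It therefore has a fixed point. The corresponding $\mathbf z$ is a trajectory, and $\lVert\mathbf z-\y\rVert_\infty\le4C_1d$.
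\end{proof}

In the remaining lemmas of this subsection, $X$ is a Hilbert space.

\begin{lemma}\label{ls}
If $f$ is generalized hyperbolic, then it has a uniformly continuous approximate splitting $P$. The integer $N$, a bound for $P$ and a modulus of continuity of $P$ can be chosen to depend only on $R$, $\omega$, $C$ and $\lambda$.
\end{lemma}

\begin{proof}
Take $N$ with $\sqrt2\,C^2\lambda^N\le1/4$. The operators $Q_\pm(x)=Df^{\pm N}(x)^*Df^{\pm N}(x)$ lie between $R^{-2N}\Id$ and $R^{2N}\Id$ and are uniformly continuous in $x$. Hence $P=(Q_++Q_-)^{-1}Q_-$ is bounded and uniformly continuous. For $w\in X$, the vector $v=P(x)w$ minimizes
\[
\lVert Df^N(x)v\rVert^2+\lVert Df^{-N}(x)(w-v)\rVert^2.
\]
Taking for $v$ the stable component of $w$, we see that the minimum is at most $2C^4\lambda^{2N}\lVert w\rVert^2$. This gives~\eqref{split}.
\end{proof}

The next lemma is the central step of the paper.

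\begin{lemma}\label{key}
Every bounded and uniformly continuous map $G\colon X\to\mathcal L(X)$ is realizable. The radius $r$ in~\eqref{real} can be chosen to depend only on $\kappa$, a bound for $G$ and a modulus of continuity of $G$.
\end{lemma}

\begin{proof}
We may assume that $G\ne0$. Let $\omega_G$ be a modulus of continuity of $G$. Fix $r\in(0,1]$ and put
\[
\eta=\omega_G(\sqrt r)+2\lVert G\rVert_\infty r^{1/4}.
\]
By Chebyshev's inequality, random vectors $\xi,\xi'$ in $X$ with finitely many values satisfy
\begin{equation}\label{cheb}
\E\lVert\xi-\xi'\rVert^2\le r^2\quad\Longrightarrow\quad\E\lVert G(\xi)-G(\xi')\rVert^4\le\eta^4.
\end{equation}
We will construct $\phi$ on $X\times B_r$ with $\kappa=10\eta$. This suffices, since $\eta\to0$ as $r\to0$.

For points $p=(x,w)$ and $q=(x',w')$ of $X\times B_r$, let $|p-q|$ be their distance in the Hilbert space $X\times X$, and put
\[
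\beta(p,q)=\tfrac12\big(G(x)+G(x')\big)(w'-w).
\]
We claim that for every finite set $V\subset X\times B_r$ there is $z\colon V\to X$ such that
\begin{equation}\label{finite}
\lVert z(q)-z(p)-\beta(p,q)\rVert\le4\eta|p-q|\quad\text{for $p,q\in V$.}
\end{equation}

\emph{Step 1: duality.}
Give the space of antisymmetric functions $\gamma\colon V\times V\to X$ the norm $\max_{p\ne q}\lVert\gamma(p,q)\rVert/|p-q|$. It is enough to show that the distance from $\beta$ to the subspace of functions of the form $z(q)-z(p)$ is less than $4\eta$. The functionals of norm one that vanish on this subspace are given by the antisymmetric functions $\mu\colon V\times V\to X$ with
\begin{equation}\label{mu}
\sum_q\mu(p,q)=0\ \text{ for all $p$,}\qquad\sum_{p,q}\lVert\mu(p,q)\rVert\,|p-q|=1,
\end{equation}
through the pairing $(\mu,\gamma)=\sum_{p,q}\langle\mu(p,q),\gamma(p,q)\rangle$. By the Hahn--Banach theorem, the claim follows once we prove that
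\begin{equation}\label{goal}
(\mu,\beta)\le\tfrac{15}{4}\eta\quad\text{for every such $\mu$.}
\end{equation}

\emph{Step 2: a Markov chain.}
By~\eqref{mu}, the weights $\pi(p)=\sum_q\lVert\mu(p,q)\rVert\,|p-q|$ form a probability on $V$. We discard the points with $\pi(p)=0$, which do not contribute to $(\mu,\beta)$. Choose an integer $t\ge1$ so large that $\sigma=r/\sqrt t$ is smaller than all distances between distinct points of $V$. For $q\ne p$, set
\[
a(p,q)=\frac{\sigma^2\lVert\mu(p,q)\rVert}{\pi(p)\,|p-q|}.
\]
Then $\sum_{q\ne p}a(p,q)\le1$, and we define $a(p,p)$ so that $a$ is a stochastic matrix. It is reversible with respect to $\pi$, and
\begin{equation}\label{var}
\sum_qa(p,q)|p-q|^2=\sigma^2\quad\text{for every $p$.}
\end{equation}
Let $p_k=(x_k,w_k)$, $0\le k\le t$, be the corresponding stationary Markov chain. By reversibility, $p_t,\ldots,p_0$ is a chain with the same law.

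The matrix $a$ acts as a self-adjoint contraction on $L^2(\pi;X\times X)$. If $\iota$ denotes the inclusion $V\to X\times X$, then $\E|p_k-p_0|^2=2\langle(\Id-a^k)\iota,\iota\rangle$. Since $1-s^k\le k(1-s)$ for $s\in[-1,1]$, we obtain Ball's inequality $\E|p_k-p_0|^2\le k\sigma^2\le r^2$. Writing $A_k=G(x_k)$, we deduce from~\eqref{cheb} that
\begin{equation}\label{osc}
\E\lVert A_k-A_l\rVert^4\le\eta^4\quad\text{for $0\le k,l\le t$.}
\end{equation}

Put $u(p,q)=|p-q|\,\mu(p,q)/\lVert\mu(p,q)\rVert$, with $u(p,q)=0$ when $\mu(p,q)=0$, and let
\[
U=\sum_{k=0}^{t-1}u(p_k,p_{k+1}).
\]
We have $\pi(p)a(p,q)u(p,q)=\sigma^2\mu(p,q)$. By~\eqref{mu}, the vector $u(p_l,p_{l+1})$ has conditional mean zero given $p_0,\ldots,p_l$. By antisymmetry and reversibility, it also has conditional mean zero given $p_{l+1},\ldots,p_t$. Hence it is orthogonal to every function of $(p_k,p_{k+1})$ with $k\ne l$. For any antisymmetric $\gamma$ it follows that
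\begin{equation}\label{pair}
\E\Big\langle U,\sum_{k=0}^{t-1}\gamma(p_k,p_{k+1})\Big\rangle=t\sigma^2(\mu,\gamma)=r^2(\mu,\gamma).
\end{equation}
The choice $\gamma=u$ gives $\E\lVert U\rVert^2=r^2$. Next, let $z_0(x,w)=G(x)w$ and take $\gamma(p,q)=\beta(p,q)-z_0(q)+z_0(p)$, for which $(\mu,\gamma)=(\mu,\beta)$. Then~\eqref{pair} and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
(\mu,\beta)\le\frac1r\big(\E\lVert W\rVert^2\big)^{1/2},\qquad
W=\sum_{k=0}^{t-1}\beta(p_k,p_{k+1})-A_tw_t+A_0w_0.
\end{equation}

\emph{Step 3: the estimate of $W$.}
For $p=(x,w)$, let $b(p)$ be the mean of $w'-w$ when $(x',w')$ has law $a(p,\cdot)$. By~\eqref{var}, $\lVert b(p)\rVert\le\sigma\le r$. Put
\[
\Delta_k^+=w_{k+1}-w_k-b(p_k),\qquad\Delta_k^-=w_{k-1}-w_k-b(p_k).
\]
Given $p_0,\ldots,p_k$, the vector $\Delta_k^+$ has mean zero and second moment at most $\sigma^2$. The same holds for $\Delta_k^-$ given $p_k,\ldots,p_t$. Also $\lVert\Delta_k^\pm\rVert\le3r$. From the definition of $\beta$,
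\[
\begin{split}
2W&=\sum_{k=0}^{t-1}(A_k-A_0)(w_{k+1}-w_k)-\sum_{k=1}^{t}(A_k-A_0)(w_{k-1}-w_k)\\
&\quad-2(A_t-A_0)w_t.
\end{split}
\]
When we express the increments through $\Delta_k^\pm$, the terms containing $b(p_k)$ with $k<t$ cancel. Thus
\begin{equation}\label{LZ}
\begin{split}
2W&=\sum_{k=0}^{t-1}(A_k-A_0)\Delta_k^+-\sum_{k=1}^{t}(A_k-A_t)\Delta_k^-\\
&\quad-(A_t-A_0)\big(S+b(p_t)+2w_t\big),
\end{split}
\end{equation}
where $S=\sum_{k=1}^t\Delta_k^-$. The first sum in~\eqref{LZ} consists of martingale differences, and so does the second when time is reversed. By~\eqref{osc}, each of them has second moment at most $t\sigma^2\eta^2=r^2\eta^2$.

For the last term we need the fourth moment of $S$. Vectors $s,v\in X$ satisfy
\[
\lVert s+v\rVert^4\le\lVert s\rVert^4+4\lVert s\rVert^2\langle s,v\rangle+\big(6\lVert s\rVert^2+4\lVert s\rVert\,\lVert v\rVert+\lVert v\rVert^2\big)\lVert v\rVert^2.
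\]
Apply this with $s=\sum_{l>k}\Delta_l^-$ and $v=\Delta_k^-$, and condition on $p_k,\ldots,p_t$. Since $\E\lVert s\rVert^2\le r^2$, each step increases the fourth moment by at most $(6+12+9)r^2\sigma^2$. So $\E\lVert S\rVert^4\le27r^4\le(5r/2)^4$. By H\"older's inequality and~\eqref{osc}, the last term of~\eqref{LZ} has $L^2$ norm at most $(5/2+1+2)r\eta$. Altogether, $2W$ has $L^2$ norm at most $15r\eta/2$. With~\eqref{CS}, this proves~\eqref{goal} and hence~\eqref{finite}.

\emph{Step 4: conclusion.}
Consider finite sets $V$ that contain $o=(0,0)$, and normalize $z(o)=0$. By~\eqref{finite}, each $z(p)$ then lies in a closed ball that depends only on $p$. These balls are weakly compact and the conditions~\eqref{finite} are weakly closed. By Tychonoff's theorem, some $z$ satisfies~\eqref{finite} on all of $X\times B_r$.

Put $\phi(x,w)=z(x,w)-z(x,0)$. Since $\beta$ vanishes when $w=w'=0$,
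\[
\lVert\phi(q)-\phi(p)-\beta(p,q)\rVert\le8\eta\big(\lVert x-x'\rVert+\lVert w-w'\rVert\big).
\]
Replacing $\beta(p,q)$ by $G(x)(w'-w)$ costs at most $\frac12\lVert G(x)-G(x')\rVert\,\lVert w-w'\rVert$. If $\lVert x-x'\rVert\le r$, this is at most $\eta\lVert w-w'\rVert$. Otherwise, subdividing the segment from $x$ to $x'$ gives $\lVert G(x)-G(x')\rVert\le2\eta\lVert x-x'\rVert/r$, and the cost is at most $2\eta\lVert x-x'\rVert$. So~\eqref{real} holds with $\kappa=10\eta$.
\end{proof}

The last two lemmas lead back to generalized hyperbolicity. For $x\in X$, write $x_n=f^n(x)$ and let $L_x$ be the operator associated with this trajectory. Its adjoint is $(L_x^*\bxi)_n=\xi_n-Df(x_n)^*\xi_{n+1}$. The first lemma adapts the linearization arguments of~\cite{PT} and~\cite{Franks}.

\begin{lemma}\label{dual}
Assume that $f$ has the Lipschitz shadowing property or is absolutely structurally stable. Then there is $K>0$ such that
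\begin{equation}\label{l1}
\lVert\bxi\rVert_1\le K\lVert L_x^*\bxi\rVert_1
\end{equation}
for every $x\in X$ and every finitely supported sequence $\bxi$.
\end{lemma}

\begin{proof}
Let $\bxi$ be supported in a finite interval $I$. Put $e_n=\xi_n/\lVert\xi_n\rVert$, with $e_n=0$ if $\xi_n=0$. It suffices to find, for small $d>0$, sequences $\bw=\bw(d)$ such that
\begin{equation}\label{wd}
\lVert\bw\rVert_\infty\le K\quad\text{and}\quad\lim_{d\to0}(L_x\bw)_n=e_n\ \text{ for $n\in I$.}
\end{equation}
Indeed, in that case $\lVert\bxi\rVert_1=\lim_{d\to0}\sum_n\langle(L_x^*\bxi)_n,w_n\rangle\le K\lVert L_x^*\bxi\rVert_1$.

Suppose that $f$ has the Lipschitz shadowing property. Define $\y$ by $y_n=f(y_{n-1})+de_n$, with $y_n=x_n$ to the left of $I$. Let $\mathbf z$ be a trajectory with $\lVert\y-\mathbf z\rVert_\infty\le Kd$. For each $n$, both $y_n$ and $z_n$ tend to $x_n$ as $d\to0$. Hence $\bw=(\y-\mathbf z)/d$ satisfies~\eqref{wd}.

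Now suppose that $f$ is absolutely structurally stable, and assume first that the points $x_{n-1}$, $n\in I$, are distinct. Using smooth bump functions with disjoint supports, we find $q\colon X\to X$ with bounded first and second derivatives such that $\lVert q\rVert_\infty\le1$ and $q(x_{n-1})=e_n$ for $n\in I$. For small $d$, the map $g=f+dq$ belongs to $\D(X)$ and is conjugate to $f$ by some $h$ with $\lVert h-\Id\rVert_\infty\le Md$. The vectors $w_n=(h(x_n)-x_n)/d$ satisfy $x_n+dw_n=g(x_{n-1}+dw_{n-1})$. This gives~\eqref{wd} with $K=M$.

For fixed $\bxi$, both sides of~\eqref{l1} are continuous in $x$. It thus remains to show that the closed set of fixed points of $f^k$ has empty interior for every $k\ge1$. Otherwise, take the least $k$ for which this fails. The interior then contains a point $x$ of minimal period $k$, and $Df^k(x)=\Id$. Apply the preceding construction with $I=\{1,\ldots,k\}$, with $e_n=0$ for $n<k$ and with a unit vector $e_k$. By~\eqref{wd}, $w_k-w_0\to e_k$. But $w_k=w_0$ because $x_k=x_0$, which is a contradiction.
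\end{proof}

To recover the splitting, we decompose $\ker L_x$ into pieces that are localized in time. We do so with the projected position operator, which Kivelson~\cite{Kivelson} and A.~and G.~Nenciu~\cite{NN} used to construct Wannier functions. Since the construction involves no choices, it is consistent along periodic trajectories.

\begin{lemma}\label{gauge}
If~\eqref{l1} holds, then $f$ is generalized hyperbolic.
\end{lemma}

\begin{proof}
Fix $x\in X$ and write $L=L_x$. In this proof, $c$ denotes various constants that depend only on $K$ and $R$.

\emph{Step 1: passage to $l^2(X)$.}
Choose $\theta\in(0,1)$ with $KR(\theta^{-1}-1)\le1/2$. Applying~\eqref{l1} to the sequence $(\theta^{|n-m|}\xi_n)_{n\in\Z}$, we get
\[
\sum_n\theta^{|n-m|}\lVert\xi_n\rVert\le K\sum_n\theta^{|n-m|}\lVert(L^*\bxi)_n\rVert+\frac12\sum_n\theta^{|n-m|}\lVert\xi_n\rVert.
\]
Hence $\lVert\xi_m\rVert\le2K\sum_n\theta^{|n-m|}\lVert(L^*\bxi)_n\rVert$ for all $m$, and Young's inequality gives $\lVert\bxi\rVert_2\le c\lVert L^*\bxi\rVert_2$. So $LL^*$ is invertible on $l^2(X)$, with $\lVert(LL^*)^{-1}\rVert\le c$. The orthogonal projection onto $Y=\ker L\subset l^2(X)$ is
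\[
\Pi=\Id-L^*(LL^*)^{-1}L.
\]
By Lemma~\ref{band}, its blocks $\Pi_{mn}$ decay exponentially in $|m-n|$, uniformly in $x$.

\emph{Step 2: localization of the kernel.}
Let $J$ be the self-adjoint operator on $l^2(X)$ given by $(J\bv)_n=nv_n$. By the decay just obtained, $\Pi$ preserves the domain of $J$, and $J\Pi-\Pi J$ is bounded. Therefore
\[
J'=\Pi J\Pi+(\Id-\Pi)J(\Id-\Pi)
\]
differs from $J$ by a bounded symmetric operator. It is self-adjoint and commutes with $\Pi$. Let $\Pi_m$ be the product of $\Pi$ and the spectral projection of $J'$ for $[m,m+1)$, and let $Y_m$ be its range. Then $Y$ is the orthogonal sum of the spaces $Y_m$.

Let $\iota_n\colon X\to l^2(X)$ be the inclusion of the $n$th coordinate. The operator $\Pi$ is bounded, uniformly in $n$, for the norms $\lVert(\Id+|J-n|)^i\bv\rVert_2$ with $i=1,2$. Hence
\[
(J'-n)^2\Pi\iota_n=\Pi(J-n)\Pi(J-n)\Pi\iota_n
\]
has norm at most $c$. By the spectral theorem,
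\begin{equation}\label{loc}
\lVert\Pi_m\iota_n\rVert\le c(1+|m-n|)^{-2}.
\end{equation}
For an integer $N\ge1$ and an arbitrary sequence $\bv$ in $X$, define
\[
\Lambda_m\bv=\sum_{|n-m|\le N}\Pi_m\iota_nv_n\in Y_m.
\]
By~\eqref{loc} and Young's inequality, the operator $\Lambda=(\Lambda_m)_{m\in\Z}\colon l^2(X)\to Y$ satisfies $\lVert\Lambda-\Pi\rVert\le c/N$. The operator $(L,\Pi)\colon l^2(X)\to l^2(X)\oplus Y$ has the inverse $(\e,\mathbf k)\mapsto L^*(LL^*)^{-1}\e+\mathbf k$. We can therefore fix $N$, depending only on $K$ and $R$, such that
\[
T=(L,\Lambda)\colon l^2(X)\to\bigoplus_{m\in\Z}(X\oplus Y_m)
\]
is invertible and $\lVert T^{-1}\rVert\le c$. Since $T$ has width $N$, Lemma~\ref{band} applies to it, with a rate $\lambda$ that depends only on $K$ and $R$.

\emph{Step 3: the splitting.}
For $w\in X$, let $\hat w=(Df^n(x)w)_{n\in\Z}$. These sequences are exactly the solutions of $L\bv=0$. Define
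\[
\begin{split}
E^s_x&=\Big\{w:\ \sup_{n\ge0}\lVert\hat w_n\rVert<\infty\ \text{ and }\ \Lambda_m\hat w=0\text{ for all $m\ge0$}\Big\},\\
E^u_x&=\Big\{w:\ \sup_{n\le0}\lVert\hat w_n\rVert<\infty\ \text{ and }\ \Lambda_m\hat w=0\text{ for all $m<0$}\Big\}.
\end{split}
\]
The left shift $\tau$ satisfies $L_{f(x)}\tau=\tau L_x$ and $J\tau=\tau(J-1)$. Indicating the base point by a superscript, we get $\Lambda^{f(x)}_m\tau=\tau\Lambda^x_{m+1}$. Hence $Df(x)^{-1}E^s_{f(x)}$ and $Df(x)^{-1}E^u_{f(x)}$ are given by the two formulas above with the ranges $m\ge1$ and $m<1$, respectively. This proves the two required inclusions.

Let $w\in E^s_x$. Let $\bv$ agree with $\hat w$ for $n\ge-N$ and vanish for $n<-N$. Then $\bv$ is bounded, while $T\bv$ is supported in $[-2N,0]$ and has entries of norm at most $c\lVert w\rVert$. Lemma~\ref{band} gives $\lVert\hat w_n\rVert\le c\lambda^n\lVert w\rVert$ for $n\ge0$. For $w\in E^u_x$, we keep instead the entries with $n\le N$, and obtain $\lVert\hat w_{-n}\rVert\le c\lambda^n\lVert w\rVert$ for $n\ge0$. If $w\in E^s_x\cap E^u_x$, then $\hat w$ is bounded and $T\hat w=0$, so $w=0$.

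Finally, take any $w\in X$ and write $\hat w=\hat w^++\hat w^-$, where $\hat w^+$ is supported in $n\ge0$ and $\hat w^-$ in $n<0$. Then $L\hat w^\pm=\pm\iota_0w$. Put
\[
k_m=-\Lambda_m\hat w^-\ \text{ for $m\ge0$,}\qquad k_m=\Lambda_m\hat w^+\ \text{ for $m<0$.}
\]
These vectors vanish for $|m|>N$ and have norm at most $c\lVert w\rVert$. So $\bu=T^{-1}(\iota_0w,\mathbf k)$ satisfies $\lVert\bu\rVert_2\le c\lVert w\rVert$. The sequence $\bu+\hat w^-$ solves $L\bv=0$, is bounded for $n\ge0$, and is annihilated by $\Lambda_m$ for $m\ge0$. Hence $u_0\in E^s_x$. In the same way, the sequence $\hat w^+-\bu$ shows that $w-u_0\in E^u_x$. Thus $X=E^s_x\oplus E^u_x$, with projections of norm at most $c$.
\end{proof}

\subsection{Main results}
We first prove a stability criterion that is valid in every Banach space.

\begin{theorem}\label{banach}
Let $X$ be a Banach space, and assume that $f\in\D(X)$ has a realizable approximate splitting. Then there are $\delta,M>0$ and $\alpha\in(0,1]$ with the following property. If $g=f+q$, where $\lVert q\rVert_\infty\le\delta$ and $\Lip q\le\delta$, then there is a homeomorphism $h$ of $X$ such that
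\[
h\circ f=g\circ h,\qquad\lVert h-\Id\rVert_\infty\le M\lVert q\rVert_\infty
\]
and
\begin{equation}\label{holder}
[h^{\pm1}(x)-h^{\pm1}(x')]\le2\lVert x-x'\rVert^\alpha\quad\text{for $x,x'\in X$.}
\end{equation}
\end{theorem}

\begin{proof}
We will choose a small $\kappa\in(0,1)$, then $r$, and then $\delta$. Put $\psi(x,v)=f(x+v)-f(x)$. By Lemma~\ref{algebra}, all $G_j$ are realizable. So for small $r$ there are maps $\phi_j\colon X\times B_r\to X$ that satisfy~\eqref{real2} for $G_j$, while $\psi$ satisfies~\eqref{real2} for $Df$ on $X\times B_{C_1r}$. We require
\[
\delta\le\min\{\kappa,\ 2r/5,\ 1/(2R)\}.
\]
Then $g=(\Id+q\circ f^{-1})\circ f$ is a homeomorphism, and $\Lip g^{\pm1}\le2R$.

\emph{Step 1: the choice of a shadowing trajectory.}
For a trajectory $\x$ of $f$ and a sequence $\e$ with $\lVert\e\rVert_\infty\le r$, define
\[
\Gamma_n=\Gamma(\x,\e)_n=\sum_{j=-N}^{N-1}\phi_j(x_{n-j},e_{n-j})
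\]
and
\[
\mathcal T(\x,\e)_n=e_n-\Gamma_n+\psi(x_{n-1},\Gamma_{n-1})+q(x_{n-1}+\Gamma_{n-1}).
\]
We have $\lVert\Gamma(\x,\e)\rVert_\infty\le C_1\lVert\e\rVert_\infty$. Moreover, $\mathcal T(\x,\e)=\e$ if and only if $\x+\Gamma(\x,\e)$ is a trajectory of $g$.

Take a second pair $(\x',\e')$, write $\Gamma'=\Gamma(\x',\e')$, and set
\[
a_n=\max_{|m-n|\le N}[x_m-x_m'],\qquad b_n=\max_{|m-n|\le N}\lVert e_m-e_m'\rVert.
\]
For $k\in\{n-1,n\}$, inequality~\eqref{real2} gives
\begin{align}
\lVert\Gamma_k-\Gamma_k'-(\G_\x(\e-\e'))_k\rVert&\le2N\kappa(a_n+b_n),\notag\\
\lVert\Gamma_k-\Gamma_k'\rVert&\le C_1b_n+2N\kappa a_n.\label{Gam}
\end{align}
Put $s=a_n+\lVert\Gamma_{n-1}-\Gamma_{n-1}'\rVert$. The difference of the two terms containing $\psi$ is within $\kappa s$ of $Df(x_{n-1})(\Gamma_{n-1}-\Gamma_{n-1}')$. The difference of the two terms containing $q$ has norm at most $2\delta s\le2\kappa s$. Hence $\mathcal T(\x,\e)_n-\mathcal T(\x',\e')_n$ is within $C_2\kappa(a_n+b_n)$ of the $n$th entry of $(\Id-L_\x\G_\x)(\e-\e')$, where $C_2$ depends only on $N$, $R$ and $C_1$. By~\eqref{split} and~\eqref{tele},
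\begin{equation}\label{contr}
\lVert\mathcal T(\x,\e)_n-\mathcal T(\x',\e')_n\rVert\le\tfrac12b_n+C_2\kappa(a_n+b_n).
\end{equation}
We now fix $\kappa$ so that
\begin{equation}\label{kappa}
C_2\kappa\le\tfrac1{10}\quad\text{and}\quad(5C_1C_2+2N)\kappa\le\tfrac15.
\end{equation}
By~\eqref{contr}, the map $\mathcal T(\x,\cdot)$ has Lipschitz constant at most $3/5$ on the ball of radius $r$ in $l^\infty(X)$. Also $\lVert\mathcal T(\x,0)\rVert_\infty\le\lVert q\rVert_\infty\le2r/5$. So this map has a unique fixed point $\e(\x)$ in the ball, and $\lVert\e(\x)\rVert_\infty\le\frac52\lVert q\rVert_\infty$. Put
\[
\bu(\x)=\Gamma(\x,\e(\x)),\qquad H(\x)=\x+\bu(\x),\qquad M=\tfrac52C_1.
\]
Then $H(\x)$ is a trajectory of $g$, and $\lVert\bu(\x)\rVert_\infty\le M\lVert q\rVert_\infty$. By the uniqueness of $\e(\x)$, the map $H$ commutes with the shift.

\emph{Step 2: $H$ is injective.}
Define $\theta\in(0,1)$ by $\theta^{-N}=5/4$, and set
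\[
\lVert\bv\rVert_\theta=\sup_n\theta^{|n|}\lVert v_n\rVert,\qquad
\rho(\x,\x')=\sup_n\theta^{|n|}[x_n-x_n'].
\]
We multiply~\eqref{contr} by $\theta^{|n|}$ and take the supremum, which gives
\[
\lVert\e(\x)-\e(\x')\rVert_\theta\le\tfrac34\lVert\e(\x)-\e(\x')\rVert_\theta+\tfrac54C_2\kappa\,\rho(\x,\x').
\]
Thus $\lVert\e(\x)-\e(\x')\rVert_\theta\le5C_2\kappa\,\rho(\x,\x')$. By~\eqref{Gam} and~\eqref{kappa},
\begin{equation}\label{ulip}
\lVert\bu(\x)-\bu(\x')\rVert_\theta\le\tfrac14\rho(\x,\x'),
\end{equation}
and consequently
\begin{equation}\label{bilip}
\tfrac34\rho(\x,\x')\le\rho(H(\x),H(\x'))\le\tfrac54\rho(\x,\x').
\end{equation}
In particular, $H$ is injective. Applying~\eqref{ulip} to all shifts of $\x$ and $\x'$, we also get
\begin{equation}\label{usup}
\lVert\bu(\x)-\bu(\x')\rVert_\infty\le\tfrac14\lVert\x-\x'\rVert_\infty.
\end{equation}

\emph{Step 3: every trajectory of $g$ is in the range of $H$.}
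Invariance of domain is not available, so we use shadowing instead. Let $K$ and $d_0$ be the shadowing constants given by Lemma~\ref{shadow}. Put $\epsilon=\omega(M\delta)+\delta$, and decrease $\delta$ so that
\[
\delta\le d_0,\qquad K\epsilon\le\tfrac18,\qquad\epsilon(K+M)\delta\le d_0.
\]
A trajectory $\y$ of $g$ is a $\delta$-pseudotrajectory of $f$. Hence there is a trajectory $\x$ of $f$ such that $\bv=\y-H(\x)$ satisfies $\lVert\bv\rVert_\infty\le(K+M)\delta$. We show how to improve any such $\x$.

Write $\mathbf z=H(\x)$. Since $\mathbf z$ and $\mathbf z+\bv$ are trajectories of $g$,
\[
x_{n+1}+v_{n+1}-f(x_n+v_n)=\psi(z_n,v_n)-\psi(x_n,v_n)+q(z_n+v_n)-q(z_n).
\]
Here $\psi(x,v)=\int_0^1Df(x+sv)v\,ds$ and $\lVert z_n-x_n\rVert\le M\delta$, so the right-hand side has norm at most $\epsilon\lVert v_n\rVert$. By shadowing, there is a trajectory $\x'$ of $f$ with $\lVert\x'-\x-\bv\rVert_\infty\le\frac18\lVert\bv\rVert_\infty$. Now
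\[
\y-H(\x')=(\x+\bv-\x')+\bu(\x)-\bu(\x'),
\]
and~\eqref{usup} yields
\[
\lVert\y-H(\x')\rVert_\infty\le\big(\tfrac18+\tfrac14\cdot\tfrac98\big)\lVert\bv\rVert_\infty\le\tfrac12\lVert\bv\rVert_\infty.
\]
Since $\lVert\x'-\x\rVert_\infty\le\frac98\lVert\bv\rVert_\infty$, iteration produces a uniformly convergent sequence of trajectories of $f$. By~\eqref{usup}, $H$ maps its limit to $\y$.

\emph{Step 4: the conjugacy.}
Let $h(x)$ be the entry of index $0$ in $H((f^n(x))_{n\in\Z})$. A trajectory of $f$ or of $g$ is determined by this entry. Hence $h$ is a bijection of $X$ with $h\circ f=g\circ h$ and $\lVert h-\Id\rVert_\infty\le M\lVert q\rVert_\infty$.

Choose $\alpha\in(0,1]$ with $\theta(2R)^\alpha\le1$. If $\x,\x'$ are two trajectories of $f$, or two trajectories of $g$, then $[x_n-x_n']\le((2R)^{|n|}\lVert x_0-x_0'\rVert)^\alpha$. Therefore
\[
[x_0-x_0']\le\rho(\x,\x')\le\lVert x_0-x_0'\rVert^\alpha.
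\]
Together with~\eqref{bilip}, this proves~\eqref{holder}. In particular, $h$ is a homeomorphism.
\end{proof}

We can now prove the principal result of the paper.

\begin{theorem}\label{main}
Let $X$ be a Hilbert space and $f\in\D(X)$. The following statements are equivalent:
\begin{enumerate}
\item $f$ is generalized hyperbolic;
\item $f$ has the Lipschitz shadowing property;
\item $f$ is absolutely structurally stable.
\end{enumerate}
If they hold, then $f$ is structurally stable and satisfies the conclusion of Theorem~\ref{banach}, with $\delta$, $M$ and $\alpha$ depending only on $R$, $\omega$, $C$ and $\lambda$.
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{ls}, $f$ has a uniformly continuous approximate splitting, and by Lemma~\ref{key} this splitting is realizable. Lemma~\ref{shadow} gives (2), and Theorem~\ref{banach} gives (3) and structural stability. Every constant chosen in these proofs depends only on $R$, $\omega$, $C$ and $\lambda$. Conversely, each of (2) and (3) implies (1), by Lemmas~\ref{dual} and~\ref{gauge}.
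\end{proof}

In contrast with Ma\~n\'e's theorem on closed manifolds, structural stability alone does not imply the statements of Theorem~\ref{main}, even for $X=\R$.

\begin{example}
Let $a(t)=t-\frac1{4\pi}\sin2\pi t$ and $f_0=a+1$. The map $f_0$ is generalized hyperbolic, with $E^s_t=\R$ if $\dist(t,\Z)\le1/4$ and $E^u_t=\R$ otherwise. Let $b$ be a smooth increasing diffeomorphism of $\R$ such that $b(t+1)=b(t)+1$, $b=a$ where $\dist(t,\Z)\ge1/4$, and
\[
b(0)=0,\qquad b'(0)=1,\qquad|b(t)|<|t|\ \text{ for $0<|t|<1/2$.}
\]
Put $f=f_0$ on $(-\infty,1/2]$ and $f=b+1$ on $[1/2,\inf\ty)$. Since $f'=1$ along the forward trajectory $1,2,3,\ldots$, the map $f$ is not generalized hyperbolic.

Let $g=f+q$ be at $C^1$ distance at most $\delta$ from $f$. For small $\delta$, Theorem~\ref{main} gives a conjugacy $h_0$ from $f_0$ to $f_0+q$ with $\lVert h_0-\Id\rVert_\infty\le M\delta$. Both $f$ and $g$ move every point to the right by at least $1/2$. So the restriction of $h_0$ to $(-\infty,0]$ extends uniquely to a conjugacy $h$ from $f$ to $g$.

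The points $f^n(t)$ and $g^n(h(t))$ are $M\delta$-close up to the first time at which one of them lies in $\{s>1/2:\dist(s,\Z)\le1/4\}$. From then on, modulo $\Z$, they form a trajectory and a $\delta$-pseudotrajectory of $b$ that start $M\delta$-close in $[-1/3,1/3]$. Since $b^n\to0$ uniformly on this interval, their distance tends to zero with $\delta$, uniformly in $n$ and $t$. Hence $f$ is structurally stable.
\end{example}

\section{Applications}\label{App}

\subsection{Structural stability in other Banach spaces}
The equivalence in Theorem~\ref{main} fails on general Banach spaces, by the linear examples in~\cite{MNST, Pituk}. Theorem~\ref{banach} still gives new cases of the conjecture there.

\begin{corollary}\label{lipsplit}
Let $X$ be a Banach space and let $f\in\D(X)$ be generalized hyperbolic. If the projection onto $E^s_x$ along $E^u_x$ is a Lipschitz function of $x$, then $f$ satisfies the conclusion of Theorem~\ref{banach}.
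\end{corollary}

\begin{proof}
These projections form an approximate splitting, which is realizable by Lemma~\ref{algebra}.
\end{proof}

\begin{corollary}\label{prod}
Let $(X_i)_{i\in I}$ be Hilbert spaces, let $1\le p\le\infty$, and let $X$ be the $l^p$-sum of the spaces $X_i$. Assume that the maps $f_i\in\D(X_i)$ fix the origin and are generalized hyperbolic, with $R$, $\omega$, $C$ and $\lambda$ independent of $i$. Then the product map $f((x_i)_i)=(f_i(x_i))_i$ satisfies the conclusion of Theorem~\ref{banach}. In particular, it is structurally stable.
\end{corollary}

\begin{proof}
The uniform bounds imply that $f\in\D(X)$. Lemma~\ref{ls} provides approximate splittings $P_i$ for $f_i$ with a common $N$, a common bound and a common modulus of continuity. The diagonal operators $P(x)=\bigoplus_iP_i(x_i)$ form an approximate splitting for $f$.

Given $\kappa>0$, Lemma~\ref{key} yields maps $\phi_i$ that satisfy~\eqref{real} for $P_i$ with a common radius $r$. By Minkowski's inequality, $\phi(x,w)=(\phi_i(x_i,w_i))_i$ satisfies~\eqref{real} for $P$. Thus $P$ is realizable.
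\end{proof}

\begin{remark}
Compared with the stability theorem of~\cite{T1}, Corollary~\ref{lipsplit} asks for more regularity of the splitting but imposes no condition on $E^s_x\oplus Df(x)^{-1}E^u_{f(x)}$. The product theorem of~\cite{T2} is the case of Corollary~\ref{prod} in which every $f_i$ is the same Morse--Smale map of the line with three fixed points. As in that theorem, the perturbation may couple all coordinates.
\end{remark}

\subsection{Consequences of Lipschitz shadowing}
The main theorem of~\cite{T1} shows that generalized hyperbolicity is an open condition in $\D(X)$ for the $C^1$ distance, and that it implies the density of periodic points in the chain recurrent set. Combining this with Theorem~\ref{main}, we obtain a statement in which no splitting appears.

\begin{corollary}
Let $X$ be a Hilbert space. The diffeomorphisms with the Lipschitz shadowing property form an open subset of $\D(X)$. Each of them is structurally stable, and its periodic points are dense in its chain recurrent set.
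\end{corollary}

\begin{thebibliography}{99}

\bibitem{BD} L. Backes and D. Dragi\v cevi\'c, \emph{Shadowing for nonautonomous dynamics}, Adv. Nonlinear Stud. \textbf{19} (2019), 425--436.

\bibitem{BD2} L. Backes and D. Dragi\v cevi\'c, \emph{A generalized Grobman--Hartman theorem for nonautonomous dynamics}, Collect. Math. \textbf{73} (2022), 411--431.

\bibitem{Ball} K. Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. \textbf{2} (1992), 137--172.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals, \emph{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. \textbf{461} (2018), 796--816.

\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi, \emph{A generalized Grobman--Hartman theorem}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4351--4360.

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals, \emph{Dynamics of generalized hyperbolic linear operators}, Adv. Math. \textbf{387} (2021), 107830.

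\bibitem{DMS} S. Demko, W. F. Moss and P. W. Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984), 491--499.

\bibitem{DP} D. Dragi\v cevi\'c and M. Pituk, \emph{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426.

\bibitem{Franks} J. Franks, \emph{Absolutely structurally stable diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{37} (1973), 293--296.

\bibitem{Kivelson} S. Kivelson, \emph{Wannier functions in one-dimensional disordered systems: application to fractionally charged solitons}, Phys. Rev. B \textbf{26} (1982), 4269--4277.

\bibitem{LZ} T. J. Lyons and W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem{Mane} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{66} (1988), 161--210.

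\bibitem{MNST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos, \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021.

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. \textbf{134} (2006), 165--197.

\bibitem{NN} A. Nenciu and G. Nenciu, \emph{The existence of generalised Wannier functions for one-dimensional systems}, Comm. Math. Phys. \textbf{190} (1998), 541--548.

\bibitem{PT} S. Yu. Pilyugin and S. Tikhomirov, \emph{Lipschitz shadowing implies structural stability}, Nonlinearity \textbf{23} (2010), 2509--2515.

\bibitem{Pituk} M. Pituk, \emph{Resolving the generalized hyperbolicity conjecture for shadowing}, arXiv:2608.19499.

\bibitem{Robbin} J. W. Robbin, \emph{A structural stability theorem}, Ann. of Math. (2) \textbf{94} (1971), 447--493.

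\bibitem{Robinson} C. Robinson, \emph{Structural stability of $C^1$ diffeomorphisms}, J. Differential Equations \textbf{22} (1976), 28--73.

\bibitem{T1} S. Tikhomirov, \emph{Generalized hyperbolicity for diffeomorphisms of Banach spaces}, arXiv:2510.05499.

\bibitem{T2} S. Tikhomirov, \emph{Discontinuous generalized hyperbolicity and structural stability}, arXiv:2610.04179.

\end{thebibliography}

\end{document}
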